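\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage,titlesec}
\titleformat{\section}{\normalsize\bfseries}{\thesection}{1em}{}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Thm}[subsection]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\newtheorem{Exa}[subsection]{Example}
\newtheorem{Rem}[subsection]{Remark}
\newtheorem{Par}[subsection]{}

\newcommand{\F}{\mathscr{F}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\spl}[1]{\mathbin{|_{#1}}}
\newcommand{\lto}{\rightsquigarrow}

\title{\large\textbf{A finiteness theorem for commutants\\ of infinitary theories and monads}}
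\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a finite set carries only finitely many commutants of algebraic theories with countable arities. This extends to infinitary operations the finiteness theorem of Burris and Willard for centralizer clones. The same holds for absolute commutants: as $\TT$ ranges over the monads of countable rank on $\Set$, and a fixed finite set $S$ is given every possible $\TT$-algebra structure, only finitely many monads $X\mapsto\Hom_\TT(S^X,S)$ occur. The operations are not assumed to be continuous or measurable. The proof rests on a necessary and sufficient condition for an operation of countable arity to commute with an operation of arbitrary arity, made up of finitary conditions and continuity conditions drawn from a finite list. Over the two-element set we determine all of these commutants, and there are exactly $58$.
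\end{abstract}

\section{Introduction}

Let $f:S^I\to S$ and $g:S^J\to S$ be operations on a set $S$. An $I\times J$ matrix with entries in $S$ can be reduced to a single element in two ways. We can apply $g$ to every row and then $f$ to the results, or we can apply $f$ to every column and then $g$ to the results. The operations \textit{commute} if the two ways always agree. For finite $I$ and $J$ this is an ordinary algebraic identity. For infinite $I$ and $J$ it is an interchange of two limiting processes, of the kind asserted by Fubini's theorem.

The operations that commute with all those of a given algebra form its \textit{commutant}. Wraith \cite{Wr} defined commutants for theories with operations of arbitrary arity, and Lucyshyn-Wright \cite{Lu} developed them for every system of arities and for monads. If $S$ is an algebra for a monad $\TT$ on $\Set$, its \textit{absolute commutant} is the monad $X\mapsto\Hom_\TT(S^X,S)$. The monads of filters and of ultrafilters arise in this way, and in enriched settings so do monads of measures and distributions \cite{LuF}. Taking commutants is a Galois connection, whose closed elements are called \textit{saturated} theories. The basic problem about this connection is to say what its closed elements are.

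For finite $S$ and finite arities, the fundamental result is due to Burris and Willard \cite{BW}: there are only finitely many. By contrast, a set with three or more elements carries a continuum of clones \cite{JM}. The proof of finiteness changes the entries of a finite matrix a few at a time, and this does not reach an infinite matrix.

Infinite arities also bring new behaviour. A limit along a free ultrafilter on $\omega$ commutes with every finitary operation on $S$, but not with itself. The countable meet on $\{0,1\}$ is discontinuous and does commute with itself. So does countable summation on the three values `zero', `finite' and `infinite', which is not even a pointwise limit of continuous maps. There are $2^{2^{\aleph_0}}$ operations of arity $\omega$ on $S$, and their commutation involves arbitrary filters, linear functionals and families of sets.

In the present paper we show that finiteness survives (\ref{thm:finite}, \ref{thm:abs}):
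\begin{quote}
\textit{A finite set $S$ carries only finitely many saturated theories with countable arities. These correspond bijectively to the absolute commutants of the algebra structures on $S$ for monads of countable rank.}
\end{quote}
In particular, every theory with countable arities has the same commutant over $S$ as a bounded number of its operations (\ref{cor:consequences}).

We obtain this from a description of the commutation relation itself. There is an explicit finite list of \textit{tests} that an $\omega$-ary operation on $S$ may pass or fail (\ref{def:tests}). Each $\omega$-ary operation $f$ selects some of them, and $g$ commutes with $f$ exactly when it passes those (\ref{thm:criterion}). The tests are of four kinds.
\begin{center}
\begin{tabular}{|p{35ex}|p{42ex}|}
\hline
Datum attached to $f$ & Condition on $g$\\ \hline\hline
its minors of arity $|S|$ & $g$ commutes with them\\ \hline
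the effects of changing one block of variables & an implication between values of $g$\\ \hline
its generic values on boxes & continuity at sequences of such values\\ \hline
its discontinuities within the box spanned by a level set & invariance under finite changes far from the origin\\ \hline
\end{tabular}
\end{center}
The first two kinds account for matrices with finitely many distinct rows. The last two say that the discontinuities of $f$ force a precise amount of continuity on $g$. Their necessity is proved by Baire category arguments, which apply although $f$ and $g$ need not have the Baire property (\S\ref{sec:cont}).

To pass to absolute commutants we prove that an operation of countable arity commutes with an operation $g$ of any arity as soon as it commutes with the countable minors of $g$ (\ref{thm:reduction}). The finitary analogue is immediate. The countable case is not, since a matrix with countably many rows can have a continuum of distinct columns. Finally, over $\{0,1\}$ the $25$ finitary commutants give rise to exactly $58$ commutants with countable arities, which we list (\ref{thm:58}).

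Some bound on arities is needed, for finiteness fails once all the arities $\aleph_n$ are admitted. We do not treat pairs of operations that both have uncountable arity, and finiteness for arities at most $\aleph_1$ remains open (\ref{rem:sharp}).

The finitary commutants over two and three elements were enumerated by Kuznetsov \cite{Ku} and Danil'\v{c}enko; see \cite{TW} for a proof in the first case and \cite{Be} for the history of the second. Our treatment of matrices with finitely many distinct rows is modelled on the use of congruences in \cite{BW}. Infinitary centralizer clones are studied by Lucyshyn-Wright and McLaren \cite{LM}, who characterize double centralizers and compute them for vector spaces and free group actions. Westerst\aa hl \cite{We} characterized the Boolean operations that commute with themselves, in the language of generalized quantifiers. Triangular matrices are the classical obstruction to Fubini's equation, and Lemma \ref{lem:mazur} is a variant of Mazur's theorem on sequentially continuous maps \cite{Ma}. We know of no earlier finiteness theorem for commutants of infinitary operations.

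\section{Some preliminary notions and lemmas}

\begin{Par}[\textbf{Operations and commutation}]\label{par:comm}
Throughout, $S$ is a finite set with $k\geq2$ elements, and we work in ZFC. An $I$-\textbf{ary operation} is any map $S^I\to S$. A matrix $M\in S^{I\times J}$ has rows $M_i\in S^J$ and columns $M^j\in S^I$. Given an $I$-ary operation $f$ and a $J$-ary operation $g$, we call $(g(M_i))_{i}$ the \textbf{row values} of $M$ and $(f(M^j))_{j}$ its \textbf{column values}. Put
$$L(M)=f\big((g(M_i))_{i\in I}\big),\qquad R(M)=g\big((f(M^j))_{j\in J}\big).$$
These are the two Kronecker products of \cite[\S5]{Lu}, and $f$ and $g$ \textbf{commute} if $L=R$. This relation is symmetric. Note that $L(M)$ depends only on the row values and $R(M)$ only on the column values. So if $f$ and $g$ commute, then matrices with the same row values have the same image under $R$.
\end{Par}

\begin{Par}[\textbf{Minors}]\label{par:minor}
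The \textbf{minor} of $g$ along a map $\sigma:J\to J'$ is the $J'$-ary operation $g^\sigma(x)=g(x\circ\sigma)$. It is called \textbf{finitary} or \textbf{countable} according to the size of $J'$. An operation $f$ commutes with $g^\sigma$ iff $L(M)=R(M)$ for all $M$ such that $M^j=M^{j'}$ whenever $\sigma(j)=\sigma(j')$. Hence minors of commuting operations commute. If $\sigma$ is injective, then $g$ and $g^\sigma$ commute with the same operations, so we may take every countable arity to be $\omega$.

Since $S$ is finite, a matrix has finitely many distinct rows iff it has finitely many distinct columns. We then say that it has \textbf{finite rank}.
\end{Par}

\begin{Par}[\textbf{Theories and monads}]\label{par:th}
Let $\J$ be the system of arities in $\Set$ consisting of the countable cardinals. A subtheory of the full $\J$-theory $\Set_S$ of \cite[\S3]{Lu} amounts to a set of operations of countable arity that contains the projections and is closed under composition. For a set $\F$ of operations, let $\F^\perp$ be the set of operations of countable arity that commute with every member of $\F$. This is a subtheory, and when $\F$ is a subtheory it is the commutant of $\F$ \cite[7.9, 9.2]{Lu}. The \textbf{saturated} subtheories \cite[8.8]{Lu} are exactly the sets $\F^\perp$ for which $\F$ consists of operations of countable arity.

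The \textbf{absolute commutant} of $\F$ consists of the operations of all arities that commute with every member of $\F$. Its $X$-ary members, as $X$ varies, form a submonad of the double dualization monad $X\mapsto S^{S^X}$. If $S$ is an algebra for a monad $\TT$, then the absolute commutant of its operations is the monad $\TT^\perp_S=\Hom_\TT(S^{(-)},S)$ of \cite[10.16]{Lu}. The $\J$-theories correspond to the monads of \textbf{countable rank}, i.e.\ those preserving countably filtered colimits. Every operation of an algebra for such a monad depends on only countably many variables.
\end{Par}

\begin{Par}[\textbf{Boxes}]
A \textbf{box} is a product $B=\prod_{i\in\omega}A_i$ of non-empty finite sets, with the product topology. By compactness, a map from $B$ to a finite set is continuous iff it depends on only finitely many coordinates. A \textbf{finite modification} of $x\in B$ is a point of $B$ that differs from $x$ in finitely many places. For sequences $x,y$ and $n\in\omega$ we write
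$$x\spl{n}y=(x_0,\dots,x_{n-1},y_n,y_{n+1},\dots).$$
By the Kuratowski--Ulam theorem \cite[8.41]{Ke}, a finite product of non-meagre subsets of boxes is non-meagre. This requires no regularity of the subsets, since the theorem can be applied to a meagre $F_\sigma$ set containing the product.
\end{Par}

\begin{Lem}\label{lem:select}
Let $\Omega_i$ $(i\in\omega)$ be non-empty sets. For each $l$ in a countable set, let $G_l$ be a comeagre subset of a box $\prod_iA_{li}$, and let $q_{li}:\Omega_i\to A_{li}$ be surjections. Then there is $w\in\prod_i\Omega_i$ such that $(q_{li}(w_i))_i\in G_l$ for all $l$. Finitely many coordinates of $w$ may be prescribed.
\end{Lem}
\begin{proof}
The product of the discrete spaces $\Omega_i$ is completely metrizable. Each map $\prod_iq_{li}$ is continuous and open, so the inverse image of $G_l$ is comeagre. The intersection of these inverse images is therefore dense.
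\end{proof}

Given a map $\varphi$ on a box $B$, call $b\in B$ a \textbf{base point} for $\varphi$ if for each $a\in B$ we have $\varphi(a\spl{m}b)=\varphi(a)$ for all large $m$.

\begin{Lem}\label{lem:base}
Let $\varphi$ be a map from a box $B$ to a finite set. If the set of base points for $\varphi$ is non-meagre, then $\varphi$ is continuous.
\end{Lem}
\begin{proof}
Fix one base point $b^0$ and put $\varphi_m(a)=\varphi(a\spl{m}b^0)$. The maps $\varphi_m$ are continuous and converge pointwise to $\varphi$. The closed sets $\{a:\varphi_l(a)=\varphi_m(a)\text{ for all }l\geq m\}$ cover $B$, so the union $O$ of their interiors is dense, and $\varphi$ is locally constant on $O$. The finitely many open sets $O_c=O\cap\varphi^{-1}(c)$ therefore have closures that cover $B$.

Let $a\in\overline{O_c}$. For each $m$, the set $W_m=\{b:a\spl{m}b\in O_c\}$ is open and non-empty, and membership in it does not depend on the first $m$ coordinates. Hence $\bigcup_{m\geq n}W_m$ is dense and open for every $n$. So some base point lies in $W_m$ for infinitely many $m$, and this gives $\varphi(a)=c$. Thus each level set $\varphi^{-1}(c)$ equals the closed set $\overline{O_c}$, and $\varphi$ is continuous.
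\end{proof}

\section{The tests associated to an operation}

In this section $f$ is an $\omega$-ary operation. We attach finitely many data to $f$, and then state the condition that each datum imposes on a second operation.

\begin{Def}\label{def:generic}
Let $B\subseteq S^\omega$ be a box.
\begin{enumerate}
\item We write $\approx_B$ for the least equivalence relation on $S$ such that $f$ induces a continuous map $B\to S/{\approx_B}$. It exists because the relations with this property are closed under intersection. A \textbf{modulus} for $B$ is a number $m$ such that $f(x)\approx_Bf(y)$ whenever $x,y\in B$ agree below $m$.
\item An element $p\in S$ is a \textbf{generic value} on $B$ if $B\cap f^{-1}(p)$ is non-meagre in $B$. A point $x\in B$ is \textbf{typical} if $f(y)$ is a generic value for every finite modification $y$ of $x$ in $B$.
\item A \textbf{generic pair} is a pair $(p,E)$ such that, for some box $B$, the element $p$ is a generic value on $B$ and $E$ is its $\approx_B$-class. We write $\Gamma_f$ for the set of generic pairs.
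\end{enumerate}
\end{Def}

\begin{Rem}\label{rem:generic}
The points with non-generic value form a meagre set, and finite modifications are effected by countably many homeomorphisms. So the typical points are comeagre, and every generic value is taken at a typical point. The $\approx_B$-class of an element of $f(B)$ is contained in $f(B)$. It contains a generic value, because its inverse image in $B$ is open and non-empty. One-point boxes show that $(c,\{c\})\in\Gamma_f$ for each $c\in\im f$.
\end{Rem}

\begin{Def}\label{def:lto}
For $c\in\im f$, let $B^c=\prod_iA^c_i$ be the least box containing $f^{-1}(c)$. We write $c\lto_fd$ if for every $m$ there are $x\in f^{-1}(c)$ and $y\in B^c$ that agree below $m$ and satisfy $f(y)=d$. Clearly $c\lto_fc$. Since $S$ is finite, there is a number $m$, which we call a \textbf{modulus} for $\lto_f$, such that $c\lto_ff(y)$ whenever $y\in B^c$ agrees below $m$ with a point of $f^{-1}(c)$.
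\end{Def}

\begin{Def}\label{def:tests}
A \textbf{test} is any one of the following conditions on an $\omega$-ary operation $g$.
\begin{enumerate}
\item[(T1)] Given a $k$-ary operation $u$: the operation $g$ commutes with $u$.
\item[(T2)] Given $\rho\subseteq S^4$: if $(r_j,r'_j,\gamma_j,\gamma'_j)\in\rho$ for all $j\in\omega$ and $g(r)=g(r')$, then $g(\gamma)=g(\gamma')$.
\item[(T3)] Given a set $\Gamma$ of pairs $(p,E)$ with $p\in E\subseteq S$: for every sequence $(p_j,E_j)_{j\in\omega}$ in $\Gamma$, the restriction of $g$ to $\prod_jE_j$ is continuous at the point $(p_j)_j$.
\item[(T4)] Given a binary relation $\lto$ on $S$: for every $\gamma\in S^\omega$ there is $n$ such that $g(\delta)=g(\gamma)$ whenever $\gamma_j\lto\delta_j$ for all $j$ and $\{j:\delta_j\neq\gamma_j\}$ is a finite subset of $[n,\infty)$.
\end{enumerate}
The number of tests is at most
$$t(k)=k^{k^k}+2^{k^4}+2^{k2^{k-1}}+2^{k^2}.$$
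For $K\subseteq\omega$, let $x[K\mapsto a]$ be the result of replacing $x_i$ by $a$ for all $i\in K$, and put
$$\rho_K=\{(a,a',f(x[K\mapsto a]),f(x[K\mapsto a'])):a,a'\in S,\ x\in S^\omega\}.$$
The \textbf{tests of $f$} are (T1) for each $k$-ary minor of $f$, (T2) for each $\rho_K$, (T3) for $\Gamma_f$, and (T4) for $\lto_f$.
\end{Def}

\begin{Exa}[\textbf{Finitary operations and ultrafilter limits}]
If $f$ is continuous, then each $\approx_B$ is equality and $\lto_f$ is contained in equality, so its tests (T3) and (T4) are vacuous. If $f$ is the limit along a free ultrafilter, then every value is generic on $S^\omega$ and all values are equivalent. Its test (T3) says that $g$ is continuous.
\end{Exa}

\begin{Exa}[\textbf{The countable meet}]
For $f=\bigwedge_{i\in\omega}$ on $\{0,1\}$, the generic pairs are $(0,\{0\})$, $(1,\{1\})$ and $(0,\{0,1\})$. Its test (T3) says that, at each point, turning any sufficiently late zeros into ones does not affect $g$.
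\end{Exa}

\begin{Exa}[\textbf{Countable sums}]
Let $S=\{0,1,\infty\}$, where $1$ stands for `finite and non-zero'. Put $f(x)=0$ if all $x_i$ are $0$, put $f(x)=\infty$ if some $x_i$ is $\infty$ or infinitely many are non-zero, and put $f(x)=1$ otherwise. Then $f$ commutes with itself, since $L(M)$ and $R(M)$ both equal the sum of all the entries of $M$. Here $1\lto_f0$. The value of $f$ at $(1,1,\dots)$ changes when a whole tail is replaced by zeros, so the word `finite' cannot be omitted from (T4). The level set $f^{-1}(1)$ is dense in $\{0,1\}^\omega$, so `non-meagre' cannot be weakened to `somewhere dense' in \ref{def:generic}.
\end{Exa}

\begin{Prop}\label{prop:rank}
Let $g$ be an $\omega$-ary operation. If $g$ commutes with $f$, then it passes the tests \textnormal{(T1)} and \textnormal{(T2)} of $f$. If it passes these tests, then $L(M)=R(M)$ for every matrix $M$ of finite rank.
\end{Prop}
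\begin{proof}
Suppose that $g$ commutes with $f$. Then (T1) holds by \ref{par:minor}. Given $r,r',\gamma,\gamma'$ as in (T2) for $\rho_K$, choose $x^j$ with $f(x^j[K\mapsto r_j])=\gamma_j$ and $f(x^j[K\mapsto r'_j])=\gamma'_j$. Consider the matrix with columns $x^j[K\mapsto r_j]$ and the matrix with columns $x^j[K\mapsto r'_j]$. Their rows in $K$ are $r$ and $r'$ respectively, and their other rows agree. So they have the same row values, and $g(\gamma)=g(\gamma')$.

Conversely, let $M$ have finite rank, and choose one row of $M$ for each row value that occurs. Take a block of equal rows and replace them by the chosen row with the same value. This preserves $L$, and it preserves $R$ by (T2). After finitely many such steps the matrix has at most $k$ distinct rows, and then $L=R$ by (T1).
\end{proof}

\section{Commutation and continuity}\label{sec:cont}

In this section $f$ and $g$ are commuting $\omega$-ary operations. We show that $g$ passes the remaining two tests of $f$.

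\begin{Par}\label{par:setting}
Let $B_j\subseteq S^\omega$ $(j\in\omega)$ be boxes, only finitely many of them distinct. Let $E_j$ be the $\approx_{B_j}$-class of some element of $f(B_j)$, and let $P_j$ be the set of elements of $E_j$ that are generic values of $f$ on $B_j$. By \ref{rem:generic}, $P_j$ is non-empty.
\end{Par}

\begin{Lem}\label{lem:tri}
If $\pi\in\prod_jP_j$ and $\delta\in\prod_jE_j$, then $g(\pi\spl{n}\delta)=g(\pi)$ for all large $n$.
\end{Lem}
\begin{proof}
Call $t(j)=(B_j,\pi_j,\delta_j)$ the type of $j$. There are finitely many types $t=(B_t,\pi_t,\delta_t)$. Regard $B=\prod_tB_t$ as a box, whose $i$-th factor is the product of the $i$-th factors of the $B_t$. For $a=(a_t)_t\in B$, define $[a]\in S^\omega$ by $[a]_j=f(a_{t(j)})$. Let $\Phi(a)$ be the sequence
$$\big(g(\pi\spl{n}[a])\big)_{n\in\omega},$$
taken modulo eventual equality. Then $\Phi(a)=\Psi((f(a_t))_t)$ for a map $\Psi$ on $\prod_tf(B_t)$, so $\Phi$ takes finitely many values.

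\smallskip\noindent\textit{Claim. If $b\in B$ satisfies $f(b_t)=\pi_t$ for all $t$, then $b$ is a base point for $\Phi$.}\smallskip

Let $a\in B$. It suffices to show that if $m_0<m_1<\cdots$ and $[a\spl{m_l}b]=v$ is independent of $l$, then $g(\pi\spl{n}v)=g(\pi\spl{n}[a])$ for all large $n$. Let $Y(n)$ be the matrix whose $j$-th column is $b_{t(j)}$ for $j<n$ and $a_{t(j)}$ for $j\geq n$. Its $i$-th row is determined by $n$ and the $i$-th coordinates of $a$ and $b$. This divides the indices $i$ into finitely many classes, independent of $n$, on each of which the row values are constant. Hence only finitely many sequences of row values occur among the $Y(n)$. So for every large $n$ there are $n=n_0<n_1<\cdots$ such that the matrices $Y(n_l)$ all have the same row values.

Form $Z$ by taking the rows $i\in[m_{l-1},m_l)$ from $Y(n_l)$, where $m_{-1}=0$. It has the same row values as $Y(n)$. Its $j$-th column is $b_{t(j)}$ for $j<n$, and is $a_{t(j)}\spl{m_l}b_{t(j)}$ for $n_l\leq j<n_{l+1}$. Therefore
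$$g(\pi\spl{n}v)=R(Z)=R(Y(n))=g(\pi\spl{n}[a]),$$
which proves the Claim.

The points $b$ in the Claim form a product of non-meagre sets. So $\Phi$ is continuous by \ref{lem:base}, and it depends only on the coordinates below some $m$. Call two elements of $f(B_t)$ equivalent if exchanging one for the other in the $t$-th argument never changes $\Psi$. Points of $B_t$ that agree below $m$ have equivalent values. By the minimality of $\approx_{B_t}$, the elements $\delta_t$ and $\pi_t$ are therefore equivalent. Changing one argument at a time gives $\Psi((\delta_t)_t)=\Psi((\pi_t)_t)$, which is the assertion.
\end{proof}

\begin{Cor}\label{cor:cont}
The restriction of $g$ to $\prod_jP_j$ is continuous.
\end{Cor}
\begin{proof}
By \ref{lem:tri}, every point of this box is a base point for the restriction. Apply \ref{lem:base}.
\end{proof}

In \ref{lem:tri} the threshold for $n$ depends on $\delta$. We now remove this dependence.

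\begin{Thm}\label{thm:T3}
The operation $g$ passes the test \textnormal{(T3)} of $f$.
\end{Thm}
\begin{proof}
Let $(p_j,E_j)_j$ be a sequence of generic pairs. Choose one witnessing box for each pair that occurs. We are then in the situation of \ref{par:setting}, with $p=(p_j)_j\in\prod_jP_j$. Suppose that for every $n$ there is $\delta^n\in\prod_jE_j$ that agrees with $p$ below $n$ and has $g(\delta^n)\neq g(p)$.

For each of the finitely many boxes $B$ and each $c\in f(B)$, choose $y(B,c)\in B$ with value $c$, taking it to be typical when $c$ is generic. Let $Y(n)$ have the columns $y(B_j,\delta^n_j)$. All these matrices use the same finite stock of columns, so as before only finitely many sequences of row values occur. Choose $n_0<n_1<\cdots$ such that the $Y(n_l)$ have the same row values. By \ref{cor:cont} we may take $n_0$ so large that on $\prod_jP_j$ the operation $g$ depends only on the coordinates below $n_0$.

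Let $m$ be a modulus for all the $B_j$. Form $Z$ by taking the rows below $m$ from $Y(n_0)$ and the row $m+l$ from $Y(n_l)$. The column $Z^j$ lies in $B_j$ and agrees with $y(B_j,\delta^{n_0}_j)$ below $m$, so its value lies in $E_j$. It is a finite modification of the typical point $y(B_j,p_j)$, so its value lies in $P_j$. For $j<n_0$ it equals $y(B_j,p_j)$. Hence $R(Z)=g(p)$. But $Z$ has the same row values as $Y(n_0)$, so $R(Z)=g(\delta^{n_0})$, a contradiction.
\end{proof}

For the last test we use the symmetry of commutation. We realize a given sequence of column values by a matrix whose \textit{rows} are typical.

\begin{Thm}\label{thm:T4}
The operation $g$ passes the test \textnormal{(T4)} of $f$.
\end{Thm}
\begin{proof}
The test is vacuous at $\gamma$ unless every $\gamma_j$ lies in $\im f$, so assume this. With the notation of \ref{def:lto}, put $C_i=\prod_jA_i^{\gamma_j}$. Only finitely many of these boxes are distinct. For them we use the notions of \ref{def:generic} with $g$ in place of $f$.

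The $i$-th coordinate maps $f^{-1}(\gamma_j)$ onto $A_i^{\gamma_j}$. So by \ref{lem:select} there is a matrix $M$ with column values $\gamma$ such that each row $M_i$ is typical in $C_i$. Let $P_i$ be the set of generic values of $g$ on $C_i$ that are $\approx_{C_i}$-equivalent to $g(M_i)$. By \ref{cor:cont}, with $f$ and $g$ exchanged, the restriction of $f$ to $\prod_iP_i$ depends only on the coordinates below some $m$. Let $n$ be a modulus for all the $C_i$.

Suppose that $\gamma_j\lto_f\delta_j$ for all $j$, and that $\delta$ differs from $\gamma$ only on a finite set $W\subseteq[n,\infty)$. For $j\in W$, choose $x^j\in f^{-1}(\gamma_j)$ and $y^j\in B^{\gamma_j}$ that agree below $m$, with $f(y^j)=\delta_j$. Obtain $X$ and $Y$ from $M$ by replacing the columns $j\in W$ by $x^j$ and by $y^j$, respectively.

The rows $X_i$ and $Y_i$ are finite modifications of $M_i$ in $C_i$ and agree with it below $n$. So the row values of $X$ and of $Y$ lie in $\prod_iP_i$. Moreover $X_i=Y_i$ for $i<m$. Hence $L(X)=L(Y)$, and $g(\gamma)=R(X)=R(Y)=g(\delta)$.
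\end{proof}

\section{The criterion for commutation}

\begin{Thm}\label{thm:criterion}
Let $f$ and $g$ be $\omega$-ary operations on $S$. Then $g$ commutes with $f$ if and only if $g$ passes all the tests of $f$.
\end{Thm}
\begin{proof}
Necessity is given by \ref{prop:rank}, \ref{thm:T3} and \ref{thm:T4}. Suppose that $g$ passes the tests, and let $M$ be a matrix with row values $\beta$ and column values $\gamma$. We shall find a matrix of finite rank on which $L$ and $R$ take the same values as on $M$. The result then follows from \ref{prop:rank}.

Choose $n$ for $\gamma$ as in (T4). Write $i\sim i'$ if
$$\beta_i=\beta_{i'},\qquad A^c_i=A^c_{i'}\ \text{ for all }c\in\im f,\qquad M_{ij}=M_{i'j}\ \text{ for all }j<n.$$
This equivalence relation has finitely many classes. Hence only finitely many of the boxes
$$B_j=\prod_{i\in\omega}\{M_{i'j}:i'\sim i\}$$
are distinct. We have $M^j\in B_j\subseteq B^{\gamma_j}$, and $B_j=\{M^j\}$ for $j<n$. Let $E_j$ be the $\approx_{B_j}$-class of $\gamma_j$. Let $m$ be a modulus for $\lto_f$ and for all the $B_j$.

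Call $\iota:\omega\to\omega$ admissible if $\iota(i)\sim i$ for all $i$ and $\iota(i)=i$ for $i<m$. Let $M[\iota]$ be the matrix with rows $M_{\iota(i)}$. It has row values $\beta$. Its $j$-th column lies in $B_j$ and agrees with $M^j$ below $m$. So its column values $\delta$ satisfy
\begin{equation}\label{eq:adm}
\delta_j\in E_j\ \text{ and }\ \gamma_j\lto_f\delta_j\ \text{ for all }j,\qquad\delta_j=\gamma_j\ \text{ for }j<n.
\end{equation}

By \ref{lem:select} there is an admissible $\iota$ such that, for every $j$, the $j$-th column of $M[\iota]$ is typical in $B_j$. Let $\pi$ be the column values of $M[\iota]$. Each $(\pi_j,E_j)$ is a generic pair. So by (T3) there is $N$ such that $g(\delta)=g(\pi)$ for all $\delta\in\prod_jE_j$ agreeing with $\pi$ below $N$. In particular,
$$g(\pi)=g(\pi\spl{N}\gamma)=g(\gamma),$$
where the second equation follows from (T4) and \eqref{eq:adm}.

Define $\iota'(i)=i$ for $i<m$. For $i\geq m$, let $\iota'(i)$ be the least $i'\sim i$ such that $M_{i'j}=M_{\iota(i)j}$ for all $j<N$. Then $\iota'$ is admissible and has finite image, so $M[\iota']$ has finite rank. Its row values are $\beta$, so $L(M[\iota'])=L(M)$. Its column values lie in $\prod_jE_j$ and agree with $\pi$ below $N$, so $R(M[\iota'])=g(\pi)=g(\gamma)=R(M)$.
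\end{proof}

\section{The reduction to countable minors}

We now allow $g$ to have any arity. Call a map $F$ from a product of finite sets to a finite set \textbf{sequentially continuous} if $F(x^n)=F(x)$ for large $n$ whenever $x^n\to x$ pointwise. Call it \textbf{finitary} if it depends on only finitely many coordinates. On a countable product these notions coincide.

\begin{Lem}\label{lem:mazur}
Let $J\subseteq S^\omega$, and let $V_j$ $(j\in J)$ be non-empty finite sets. Every sequentially continuous map $F$ from $\prod_{j\in J}V_j$ to a finite set is finitary.
\end{Lem}
\begin{proof}
First suppose that the coordinates are divided into two groups, so that we write $F(y,z)$, and that all the maps $F(y,-)$ and $F(-,z)$ are finitary. We claim that $F$ is then finitary.

Suppose that there are infinitely many distinct maps $F(y_n,-)$. Together they depend on countably many coordinates. So for $n\neq l$ we can choose $z_{nl}$ with $F(y_n,z_{nl})\neq F(y_l,z_{nl})$, in such a way that all the $z_{nl}$ agree outside a countable set. The maps $F(-,z_{nl})$ also depend on countably many coordinates. So, keeping these inequalities, we can alter the $y_n$ to agree outside a countable set. All the points $(y_n,z_{ll'})$ now lie in a countable subproduct, with the other coordinates fixed. There $F$ is finitary, so it cannot distinguish infinitely many $y_n$. Hence there are only finitely many maps $F(y,-)$, and likewise only finitely many maps $F(-,z)$. The claim follows.

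Now call a pair $(x,Z)$ with $Z\subseteq J$ wild if $F$ is not finitary on the set of points that agree with $x$ outside $Z$. Suppose that $(x,Z)$ is wild and that $Z$ is divided into two parts. By the claim, there is a wild pair $(x',Z')$ in which $Z'$ is one of the parts and $x'$ agrees with $x$ outside $Z$.

Suppose that $F$ is not finitary, and divide successively by the countably many sets $\{j\in J:j_i=a\}$. We obtain wild pairs $(x^n,Z_n)$ such that the $Z_n$ decrease, $x^{n+1}$ agrees with $x^n$ outside $Z_n$, and $Z_\infty=\bigcap_nZ_n$ has at most one element. Choose $u^n$ and $v^n$ that agree with $x^n$ outside $Z_n$ and with each other on $Z_\infty$, and such that $F(u^n)\neq F(v^n)$. Along a subsequence, $u^n$ and $v^n$ converge to the same point. This contradicts sequential continuity.
\end{proof}

\begin{Par}\label{par:seq}
Let $f$ be $\omega$-ary, let $g$ be $J$-ary with $J\subseteq S^\omega$, and suppose that $f$ commutes with every countable minor of $g$. Then $L=R$ on matrices with countably many distinct columns. We also have the following:
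\begin{quote}
$(*)$\quad If $(p_j,E_j)\in\Gamma_f$ for $j\in J$, and $\delta^n\to p=(p_j)_j$ pointwise in $\prod_jE_j$, then $g(\delta^n)=g(p)$ for large $n$.
\end{quote}
Indeed, each sequence $(\delta^n_j)_n$ is eventually constant, so the map $j\mapsto(E_j,(\delta^n_j)_n)$ has countable image. Apply \ref{thm:T3} to the corresponding minor of $g$.
\end{Par}

\begin{Lem}\label{lem:uniform}
In the situation of \textnormal{\ref{par:seq}}, let $B_j,E_j,P_j$ $(j\in J)$ be as in \textnormal{\ref{par:setting}}. Let $Z_0\supseteq Z_1\supseteq\cdots$ be subsets of $J$ with empty intersection, and put
$$D_n=\Big\{\delta\in\prod_jE_j:\delta_j\in P_j\text{ for all }j\notin Z_n\Big\}.$$
Then there are $n$ and a finite set $K\subseteq J$ such that on $D_n$ the operation $g$ depends only on the coordinates in $K$.
\end{Lem}
\begin{proof}
By $(*)$ and \ref{lem:mazur}, the restriction of $g$ to $\Pi=\prod_jP_j$ depends only on a finite set $K$. We may assume that $K$ is disjoint from every $Z_n$. For $\delta\in D_n$, let $\hat g(\delta)$ be the value of $g$ at the points of $\Pi$ that agree with $\delta$ on $K$. It suffices to show that $g=\hat g$ on some $D_n$. Otherwise choose $\delta^n\in D_n$ with $g(\delta^n)\neq\hat g(\delta^n)$.

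Hold the coordinates $j\in Z_n$ at $\delta^n_j$, and let the others range over $P_j$. This restriction of $g$ is sequentially continuous by $(*)$, using the pairs $(\delta^n_j,\{\delta^n_j\})$ for $j\in Z_n$. So it depends only on a finite set $K_n$. Put $K'=K\cup\bigcup_nK_n$ and fix $\pi^0\in\Pi$. Without changing $g(\delta^n)$ or $\hat g(\delta^n)$, we may then assume that $\delta^n$ agrees with $\pi^0$ outside $Z_n\cup K'$.

Since $K'$ is countable, a subsequence of $(\delta^n)$ converges on $K'$. It then converges pointwise on $J$, to some $\pi\in\Pi$. By $(*)$, its late terms satisfy $g(\delta^n)=g(\pi)=\hat g(\delta^n)$, a contradiction.
\end{proof}

\begin{Thm}\label{thm:reduction}
Let $f$ be an operation of countable arity on $S$, and let $g$ be an operation of any arity. Then $f$ commutes with $g$ if and only if $f$ commutes with every countable minor of $g$.
\end{Thm}
\begin{proof}
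Assume that $f$ is $\omega$-ary and commutes with the countable minors of $g$. Let $M$ be an $\omega\times J$ matrix. Identifying equal columns replaces $g$ by a minor, so we may assume that $J\subseteq S^\omega$. We may also assume that $J$ is uncountable. Let $\beta$ and $\gamma$ be the row and column values of $M$. We must show that $f(\beta)=g(\gamma)$.

\smallskip\noindent\textit{Step 1: finitely many rows may be altered.}
Put
$$B_j=\prod_{i\in\omega}\{M_{i'j}:\beta_{i'}=\beta_i\}.$$
Only finitely many of these boxes are distinct. Let $m$ be a modulus for all of them, let $E_j$ be the $\approx_{B_j}$-class of $\gamma_j$, and define $P_j$ as in \ref{par:setting}. Let $Z_n$ consist of those $j$ for which the box $B_j$ would change if $i'$ were restricted to be less than $n$. These sets decrease to the empty set. Choose $n$ and $K$ as in \ref{lem:uniform}, increasing $n$ so that $n\geq m$ and every term of $\beta$ occurs below $n$.

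By \ref{lem:select} there is $\iota:\omega\to n$, with $\beta_{\iota(i)}=\beta_i$ for all $i$ and $\iota(i)=i$ for $i<m$, such that for $j\notin Z_n$ the $j$-th column of $M[\iota]$ is typical in $B_j$. Only finitely many conditions are imposed here, since they depend only on the entries $M_{i'j}$ with $i'<n$.

For $j,j'\in J$, write $j\sim j'$ if either $j=j'$, or else neither lies in $K$ and
$$\gamma_j=\gamma_{j'},\qquad B_j=B_{j'},\qquad M_{ij}=M_{ij'}\ \text{ for all }i<m.$$
This equivalence relation has finitely many classes. Let $\kappa:J\to J$ be any map with $\kappa(j)\sim j$ for all $j$, and put $\pi_i=g(M_i\circ\kappa)$. We claim that
\begin{equation}\label{eq:window}
f(\pi\spl{N}\beta)=f(\beta)\qquad\text{for all }N\geq m.
\end{equation}
Obtain $X$ and $Y$ from $M[\iota]$ by replacing the rows $i\in[m,N)$ by $M_i$ and by $M_i\circ\kappa$, respectively. Both matrices have finite rank. Their row values are $\beta$ and $\pi\spl{N}\beta$, because $\pi_i=\beta_i$ for $i<m$. Their $j$-th columns lie in $B_j$, agree with $M^j$ below $m$, and are finite modifications of the $j$-th column of $M[\iota]$. So the column values of both lie in $D_n$. They agree on $K$, since $\kappa$ fixes $K$ pointwise. Hence $R(X)=R(Y)$, so $L(X)=L(Y)$, which is \eqref{eq:window}.

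\smallskip\noindent\textit{Step 2: the choice of $\kappa$.}
Put
$$C_i=\prod_{j\in J}\{M_{ij'}:j'\sim j\}.$$
Only finitely many of these products are distinct. Call $(c,c')$ a jump on $C_i$ if there is a pointwise convergent sequence $y^l\to y$ in $C_i$ with $g(y^l)=c$ for all $l$ and $g(y)=c'$. Let $\equiv_i$ be the equivalence relation on $S$ generated by these jumps. Then $g$ induces a sequentially continuous map $C_i\to S/{\equiv_i}$. By \ref{lem:mazur}, all these maps depend only on one finite set $K^*\subseteq J$.

Choose a witnessing sequence for each jump on each of the finitely many products. Each such sequence divides $J$ into countably many sets on which all its terms are constant. So there is a surjection $\sigma:J\to\omega$ such that
\begin{itemize}
\item each fibre of $\sigma$ lies in a $\sim$-class;
\item each element of $K^*$ forms a fibre by itself;
\item all terms of the chosen sequences are constant on the fibres.
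\end{itemize}
Let $C_i^\sigma=\{x\in S^\omega:x\circ\sigma\in C_i\}$. This is a box. The relation $\approx_{C_i^\sigma}$ for the operation $g^\sigma$ contains every jump on $C_i$, and so contains $\equiv_i$.

For $l\in\omega$, let $\Omega_l$ be the $\sim$-class containing $\sigma^{-1}(l)$. By \ref{lem:select} there is $w\in\prod_l\Omega_l$, with $w_{\sigma(j)}=j$ for $j\in K^*$, such that for every $i$ the point $(M_{iw_l})_l$ is typical for $g^\sigma$ in $C_i^\sigma$. Put $\kappa(j)=w_{\sigma(j)}$. Then $\pi_i=g(M_i\circ\kappa)$ is a generic value of $g^\sigma$ on $C_i^\sigma$. Also $\pi_i\equiv_i\beta_i$, because $M_i\circ\kappa$ and $M_i$ lie in $C_i$ and agree on $K^*$.

We can therefore apply \ref{lem:tri} with $g^\sigma$ in the role of $f$ and $f$ in the role of $g$. It gives $f(\pi\spl{N}\beta)=f(\pi)$ for large $N$, so $f(\pi)=f(\beta)$ by \eqref{eq:window}. Finally, the matrix with columns $M^{\kappa(j)}$ has countably many distinct columns, row values $\pi$ and column values $\gamma$. Hence $f(\pi)=g(\gamma)$, as needed.
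\end{proof}

Together with \ref{thm:criterion}, this gives the following:

\begin{Cor}\label{cor:full}
An $\omega$-ary operation $f$ commutes with an operation $g$ of arbitrary arity if and only if every $\omega$-ary minor of $g$ passes the tests of $f$.
\end{Cor}

\section{Finiteness of the lattice of commutants}

\begin{Thm}\label{thm:finite}
Let $S$ be a set with $k$ elements. The full theory of operations of countable arity on $S$ has at most $2^{t(k)}$ saturated subtheories.
\end{Thm}
\begin{proof}
By \ref{par:minor} and \ref{par:th}, each saturated subtheory is $\F^\perp$ for a set $\F$ of $\omega$-ary operations, and it is determined by its $\omega$-ary members. By \ref{thm:criterion}, these are the operations that pass every test of every member of $\F$. So $\F^\perp$ is determined by a set of tests.
\end{proof}

\begin{Thm}\label{thm:abs}
Consider the submonads $\TT^\perp_S$ of the double dualization monad of $S$, where $\TT$ is any monad of countable rank on $\Set$ and $S$ has any $\TT$-algebra structure. Restriction to countable arities is a bijection from these submonads to the saturated subtheories of $\Set_S$. In particular, there are at most $2^{t(k)}$ of them.
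\end{Thm}
\begin{proof}
Let $\F$ be the set of operations of countable arity of the $\TT$-algebra $S$. Then $\TT^\perp_S$ is the absolute commutant of $\F$, and its restriction is $\F^\perp$. By \ref{thm:reduction}, an operation belongs to $\TT^\perp_S$ iff all its countable minors belong to $\F^\perp$. So restriction is injective. It is surjective because every subtheory of $\Set_S$ is the theory of a monad of countable rank, with $S$ as an algebra.
\end{proof}

\begin{Cor}\label{cor:consequences}
Let $\F$ be a set of operations of countable arity on $S$.
\begin{enumerate}
\item Some subset of $\F$ with at most $t(k)$ elements has the same absolute commutant as $\F$.
\item The double commutant $\F^{\perp\perp}$ consists exactly of the operations of countable arity that commute with the whole absolute commutant of $\F$.
\end{enumerate}
Moreover, if $S$ is an algebra for any monad $\TT$, with or without rank, then the restriction of $\TT^\perp_S$ to countable arities is one of the finitely many theories of \textnormal{\ref{thm:finite}}.
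\end{Cor}
\begin{proof}
For 1, keep one member of $\F$ for each test that occurs, and apply \ref{cor:full}. For 2, the countable minors of a member of the absolute commutant lie in $\F^\perp$, so \ref{thm:reduction} applies. For the last statement, \ref{thm:reduction} shows that the restriction is the commutant of the set of countable minors of the operations of $S$.
\end{proof}

\begin{Exa}[\textbf{Functional distribution monads}]
The functional distribution monad of \cite{LuF} is the absolute commutant of a $\J$-ary commutant. So for countable arities in $\Set$, a given finite dualizing set yields only finitely many functional distribution monads, whatever the initial theory.
\end{Exa}

\begin{Rem}
For finitary operations only (T1) and (T2) matter. Thus \ref{prop:rank} contains the theorem of Burris and Willard, with the bound $2^{k^{k^k}+2^{k^4}}$ on the number of centralizer clones.
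\end{Rem}

\begin{Rem}\label{rem:sharp}
Let $S=\{0,1\}$. The characteristic function of the filter of subsets of $\aleph_{n+1}$ with complement of size at most $\aleph_n$ commutes with the meet of arity $\aleph_n$, but not with the meet of arity $\aleph_{n+1}$. So the meets of arities $\aleph_0,\aleph_1,\aleph_2,\dots$ have distinct commutants, and \ref{thm:finite} and \ref{thm:abs} fail for arities at most $\aleph_\omega$. We do not know whether they hold for arities at most $\aleph_n$ when $0<n<\omega$.
\end{Rem}

\section{Commutants over the two-element set}

\begin{Par}\label{par:post}
Let $S=\{0,1\}$. Write $C^*$ for the set of finitary operations that commute with a set $C$ of finitary operations, and call the sets $C^*$ \textbf{centralizer clones}. An operation of any arity is \textbf{affine} if it commutes with $x+y+z$ modulo $2$. This holds iff all its finitary minors are affine. We use the following facts about finitary operations \cite{Po,Ku}; see \cite[\S5]{TW}.
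\begin{enumerate}
\item A clone containing a non-affine operation contains $\wedge$, $\vee$ or the majority operation.
\item The operations commuting with the majority operation depend on at most one variable. Those commuting with $\wedge$ form the clone $\langle\wedge,0,1\rangle$, and dually for $\vee$.
\item There are exactly $25$ centralizer clones.
\end{enumerate}
By an \textbf{infinite meet} we mean an operation $x\mapsto\bigwedge_{i\in P}x_i$ with $P\subseteq\omega$ infinite. \textbf{Infinite joins} are defined dually.
\end{Par}

\begin{Prop}\label{prop:bool}
Two $\omega$-ary operations $f,g$ on $\{0,1\}$ commute if and only if their finitary minors commute and one of the following holds: at least one of $f,g$ is continuous; both are infinite meets; both are infinite joins.
\end{Prop}
\begin{proof}
If $f$ is continuous, then only finitely many rows of a matrix matter, so commutation reduces to matrices of finite rank. Infinite meets commute with one another, as do infinite joins. This proves sufficiency.

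Conversely, let $f$ and $g$ be discontinuous and commute. On the box $S^\omega$ the two values of $f$ are equivalent, and one of them, say $p$, is generic. By (T3), $g$ is continuous at $(p,p,\dots)$. An affine operation that is continuous at one point is continuous everywhere, so $g$ is not affine. By symmetry, neither is $f$.

By \ref{par:post}, $g$ therefore commutes with $\wedge$ or with $\vee$, and by duality we may assume the former. Then $g$ is the characteristic function of a proper filter. This is not an ultrafilter, since $g$ is not affine, so $\wedge$ is a minor of $g$. Hence $f$ also commutes with $\wedge$, and is the characteristic function of a proper filter.

Complementation maps $f^{-1}(1)$ into $f^{-1}(0)$, so $f^{-1}(0)$ is non-meagre. Thus $(0,\{0,1\})$ and $(1,\{1\})$ are generic pairs for $f$. Suppose that $g(\gamma)=0$. By (T3), $g(\gamma\spl{n}(1,1,\dots))=0$ for some $n$. Since $g$ preserves finite meets, there is $j$ with $\gamma_j=0$ such that $g$ vanishes on the sequence whose only zero is at $j$. So $g$ is the meet over the set of all $j$ with this last property. That set is infinite because $g$ is discontinuous. By symmetry $f$ is also an infinite meet.
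\end{proof}

\begin{Thm}\label{thm:58}
The full theory of operations of countable arity on $\{0,1\}$ has exactly $58$ saturated subtheories. Their $\omega$-ary members are as follows.
\begin{center}
\upshape
\begin{tabular}{|p{29ex}|p{39ex}|c|}
\hline
Clone $C$ & $\omega$-ary operations & Number\\ \hline\hline
any centralizer clone & all those whose finitary minors lie in $C$ & $25$\\ \hline
any centralizer clone & the continuous ones among these & $25$\\ \hline
$\langle\wedge\rangle\subseteq C\subseteq\langle\wedge,0,1\rangle$ & the continuous ones, and all infinite meets & $4$\\ \hline
$\langle\vee\rangle\subseteq C\subseteq\langle\vee,0,1\rangle$ & the continuous ones, and all infinite joins & $4$\\ \hline
\end{tabular}
\end{center}
Hence exactly $58$ monads arise as absolute commutants of algebra structures on $\{0,1\}$ for monads of countable rank.
\end{Thm}
\begin{proof}
Let $\F$ be a set of $\omega$-ary operations, and let $C$ be the centralizer clone of the set of their finitary minors. If all members of $\F$ are continuous, then by \ref{prop:bool} the theory $\F^\perp$ is in the first row.

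Otherwise \ref{prop:bool} shows that $\F^\perp$ is in the second row, with two exceptions. One occurs when the discontinuous members of $\F$ are all infinite meets and $\wedge\in C$, and the other is dual. In the first exception $\wedge$ is a minor of a member of $\F$, so $C\subseteq\langle\wedge,0,1\rangle$ and $\F^\perp$ is in the third row. The second exception gives the fourth row.

Every entry occurs. For the first row take $\F=C^*$, with dummy variables added. For the second, adjoin the limit along a free ultrafilter, whose finitary minors are projections. For the third, take an infinite meet together with any subset of the two constant operations. This gives the four clones between $\langle\wedge\rangle$ and $\langle\wedge,0,1\rangle$. The fourth row is dual.

The entries are distinct. Each determines $C$ as its finitary part, only those in the first row contain limits along free ultrafilters, and the other rows differ in their discontinuous members. The last statement follows from \ref{thm:abs}.
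\end{proof}

\end{document}
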